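# A short proof of the facet description of ultramodular discrete copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrone, Solus and Uhler determined the facets of the polytope of ultramodular discrete copulas. Their proof that no inequality can be dropped uses 25 subcases, each with its own matrix pattern. We replace these by two formulas: a rank-one perturbation of the all-ones matrix, and one matrix with $3\times3$ constant blocks. Both work for all grid sizes $p,q\ge3$. We also give short proofs of their two facet theorems for discrete quasi-copulas.

## 1. The theorem and previous work

Write $[n]=\{1,\dots,n\}$. Consider real arrays $(c_{ij})$, $0\le i\le p$, $0\le j\le q$, with boundary values
$$c_{i0}=c_{0j}=0,\qquad c_{iq}=i/p,\qquad c_{pj}=j/q.$$
The *mass matrix* of $c$ is the $p\times q$ matrix
$$x_{ij}=pq\,(c_{ij}-c_{i-1,j}-c_{i,j-1}+c_{i-1,j-1}).$$
The map $c\mapsto x$ is an affine bijection onto the space $\mathcal A$ of real $p\times q$ matrices with row sums $q$ and column sums $p$. Its inverse is $c_{ij}=\frac1{pq}\sum_{k\le i,\,l\le j}x_{kl}$. We work in $\mathcal A$ throughout.

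For $i\in[p-1]$ and $j\in[q-1]$, put
$$H_{ij}(x)=\sum_{k\le i}(x_{k,j+1}-x_{kj}),\qquad V_{ij}(x)=\sum_{l\le j}(x_{i+1,l}-x_{il}).$$
On $\mathcal A$, these linear forms are the scaled second differences of $c$:
$$H_{ij}=pq\,(c_{i,j-1}-2c_{ij}+c_{i,j+1}),\qquad V_{ij}=pq\,(c_{i-1,j}-2c_{ij}+c_{i+1,j}).$$

The array $c$ is a *discrete copula* if $x\ge0$. It is *ultramodular* if its rows and columns are also convex. The polytope of ultramodular discrete copulas is therefore
$$\mathrm{UDC}_{p,q}=\{x\in\mathcal A:\ x\ge0,\ H(x)\ge0,\ V(x)\ge0\}.$$

**Theorem 1** (Perrone–Solus–Uhler [1, Theorem 1]). *Let $p,q\ge3$. The minimal inequality description of $\mathrm{UDC}_{p,q}$ in $\mathcal A$ consists of:*

- **(i)** *$x_{11}\ge0$ and $x_{pq}\ge0$;*
- **(ii)** *$x_{ab}\ge0$ for $2\le a\le p-1$ and $2\le b\le q-1$, with $(a,b)\notin\{(2,2),(p-1,q-1)\}$;*
- **(iii)** *$H_{ab}\ge0$ and $V_{ab}\ge0$ for $a\in[p-1]$ and $b\in[q-1]$.*

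*The number of facets is $(p-2)(q-2)+2(p-1)(q-1)$, except that it is $10$ when $p=q=3$.*

In the coordinates $c$, (i) reads $c_{11}\ge0$ and $c_{p-1,q-1}\ge\frac{(p-1)(q-1)-1}{pq}$, which is (d1) of [1]. Likewise (ii) is (d2), and (iii) is (d3a) and (d3b).

Our statement makes two necessary adjustments to the one in [1].

- For $p=q=3$, the two cells excluded in (ii) coincide. The list in [1] is correct, but it has ten members, whereas the general formula gives nine.
- The hypothesis $p,q\ge3$ is left implicit in [1]. For $p=1$ the polytope is a point. For $p=2$, $H\ge0$ makes the first row nondecreasing with mean $1$. This already gives $V_{1j}=2\sum_{l\le j}(1-x_{1l})\ge0$, so the list is not minimal.

**Previous work.** The only earlier proof of Theorem 1 that I know is that of [1]; theorem numbers and comparisons refer to the 2018 arXiv version. That proof first shows that (i)–(iii) suffice. It then gives, for each inequality, a matrix violating that inequality alone. After symmetry reductions, this takes 25 subcases, labelled A, B1–B15 and C1–C9. They depend on the position of the inequality and on the sizes and parities of $p$ and $q$. Checking the matrices is left to the reader.

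The same paper determines the facets of two polytopes of quasi-copulas. One of these results extends Striker's theorem on the alternating sign matrix polytope [2].

**What is new.** The contribution is the proof of minimality.

- The single formula (3) replaces the fifteen subcases B1–B15. It also covers grids with three rows or columns, which those subcases do not list.
- The rank-one formula (1), together with a change in one coordinate of $c$, replaces the other ten.

All verifications are written out, and no result of [1] is assumed. We keep from [1] the use of symmetries and of matrices violating one inequality. Step 1 below is a condensed form of its sufficiency argument. The rank-one matrices are discrete versions of the familiar copulas $uv+f(u)g(v)$; see [3].

## 2. Proof of Theorem 1

A *witness* for an inequality in a finite system is a point of $\mathcal A$ that violates it and satisfies all the others. We use the standard facet criterion [4, Chapter 8]:

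> If some point satisfies all the inequalities strictly, and each inequality has a witness, then the inequalities correspond bijectively to the facets of the solution set.

Indeed, the segment from the strict point to a witness contains a point at which only the given inequality is tight. Such a system is the unique minimal description in $\mathcal A$, up to positive scaling.

The system (i)–(iii) has two symmetries. Transposition exchanges $p$ with $q$ and $H$ with $V$. The half-turn $x_{ij}\mapsto x_{p+1-i,q+1-j}$ exchanges $H_{ij}$ with $H_{p-i,q-j}$, because all column sums are equal. It acts on $V$ in the same way.

Let $J$ be the all-ones matrix. Then $J\in\mathcal A$ and $H(J)=V(J)=0$.

### Step 1. The inequalities suffice

By definition,
$$x_{1,j+1}-x_{1j}=H_{1j},\qquad x_{i+1,1}-x_{i1}=V_{i1},\qquad 2(x_{22}-x_{11})=H_{21}+V_{12}.$$
So $x_{11}\ge0$ and (iii) imply that the first row, the first column and $x_{22}$ are nonnegative. By the half-turn, $x_{pq}\ge0$ and (iii) imply the same for the last row, the last column and $x_{p-1,q-1}$. All other entries are covered by (ii).

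### Step 2. Witnesses for (i) and (iii)

Let $\alpha\in\mathbb R^p$ and $\beta\in\mathbb R^q$ be nondecreasing, nonconstant sequences with sum zero. Their partial sums $\alpha_1+\dots+\alpha_i$ for $i\in[p-1]$ and $\beta_1+\dots+\beta_j$ for $j\in[q-1]$ are negative. The matrix
$$x=J-\alpha\beta^{\mathsf T}\tag{1}$$
lies in $\mathcal A$ and satisfies
$$
\begin{aligned}
H_{ij}(x)&=-(\alpha_1+\dots+\alpha_i)(\beta_{j+1}-\beta_j)\ge0,\\
V_{ij}(x)&=-(\beta_1+\dots+\beta_j)(\alpha_{i+1}-\alpha_i)\ge0.
\end{aligned}\tag{2}
$$

*A strict point.* Take $\alpha$ and $\beta$ strictly increasing, and small enough that $x>0$. Then all of (i)–(iii) hold strictly.

*The inequalities (i).* Take $\alpha=(1-p,1,\dots,1)$ and $\beta=(1-q,1,\dots,1)$. Then $x_{11}=1-(p-1)(q-1)<0$, and every other entry is $0$, $p$ or $q$. This is a witness for $x_{11}\ge0$. Its half-turn is a witness for $x_{pq}\ge0$.

*The inequalities (iii).* Fix $a\in[p-1]$ and $b\in[q-1]$. Take $\alpha$ and $\beta$ strictly increasing apart from the single tie $\beta_b=\beta_{b+1}$, and small enough that $x>0$. Since $q\ge3$, $\beta$ is nonconstant. By (2), the only tight inequalities are $H_{ib}\ge0$ for $i\in[p-1]$.

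Now increase the single coordinate $c_{ab}$ by a small $\varepsilon>0$. Since $H_{ib}=pq\,(c_{i,b-1}-2c_{ib}+c_{i,b+1})$, this makes $H_{ab}$ negative and leaves $H_{ib}=0$ for $i\ne a$. The strict inequalities stay strict. We obtain a witness for $H_{ab}\ge0$, and transposition gives the witnesses for $V$.

### Step 3. Witnesses for (ii)

Fix a cell $(a,b)$ in (ii), and define the positive integers
$$r=a-1,\qquad s=b-1,\qquad R=p-a,\qquad S=q-b.$$
The two exclusions in (ii) say exactly that $rs\ge2$ and $RS\ge2$.

Split the rows into blocks of heights $r,1,R$ and the columns into blocks of widths $s,1,S$. The central block is the cell $(a,b)$. Let $Y$ be the $p\times q$ matrix that is constant on each block, with the values shown, and define $x$ by
$$
Y=\begin{pmatrix}
-RS-1& s& Rs\\
r&-rs-RS&R\\
rS&S&-rs-1
\end{pmatrix},
\qquad
x=J+\frac{Y}{rs+RS-1}.\tag{3}
$$

*Margins.* Each displayed row is orthogonal to $(s,1,S)$, and each displayed column is orthogonal to $(r,1,R)$. So $Y$ has zero row and column sums, and $x\in\mathcal A$.

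*Convexity.* The rows of $x$ above row $a$ are nondecreasing and the rows below it are nonincreasing, because
$$-RS-1\le s\le Rs,\qquad rS\ge S\ge-rs-1.$$
For $i<a$, every term in the sum defining $H_{ij}(x)$ is therefore nonnegative. For $i\ge a$, equality of the column sums gives
$$H_{ij}(x)=\sum_{k>i}(x_{kj}-x_{k,j+1}),$$
and again every term is nonnegative. The same argument on columns gives $V(x)\ge0$, because
$$-RS-1\le r\le rS,\qquad Rs\ge R\ge-rs-1.$$

*Signs.* The off-diagonal blocks of $x$ are positive. Its three diagonal blocks have the values
$$\frac{rs-2}{rs+RS-1}\ge0,\qquad \frac{-1}{rs+RS-1}<0,\qquad \frac{RS-2}{rs+RS-1}\ge0.$$
Thus $x_{ab}$ is the only negative entry, and $x$ is a witness for $x_{ab}\ge0$.

Every inequality now has a witness, so the description is minimal. There are $2(p-1)(q-1)$ inequalities in (iii). Together, (i) and (ii) contain $(p-2)(q-2)$ inequalities, or one more when $p=q=3$. ∎

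**Example.** For $(p,q)=(3,5)$ and $(a,b)=(2,3)$, formula (3) gives
$$x=\frac13\begin{pmatrix}0&0&5&5&5\\4&4&-1&4&4\\5&5&5&0&0\end{pmatrix}.$$

## 3. The two polytopes of quasi-copulas

We now prove the other two facet theorems of [1]. This section is not needed for Theorem 1.

An *end segment* is a nonempty proper initial or final segment of a row or column, regarded as a set of cells. The mass matrices of discrete quasi-copulas form the generalized alternating sign matrix polytope
$$\mathrm{ASM}_{p,q}=\{x\in\mathcal A:\ \text{every end segment has nonnegative sum}\}.$$
Equivalently, all partial row sums lie in $[0,q]$ and all partial column sums lie in $[0,p]$. The polytope of convex discrete quasi-copulas is
$$\mathrm{CDQ}_{p,q}=\{x\in\mathrm{ASM}_{p,q}:\ H(x)\ge0,\ V(x)\ge0\}.$$

**Theorem 2** ([1, Theorem 4]). *For $p,q\ge3$, the minimal description of $\mathrm{CDQ}_{p,q}$ consists of the $2(p-1)(q-1)+2$ inequalities (i) and (iii).*

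*Proof.* These inequalities hold on $\mathrm{CDQ}_{p,q}$. Conversely, assume (i) and (iii). By Step 1, the first column is nonnegative. The inequalities $H\ge0$ say that $\sum_{k\le i}x_{kj}$ is nondecreasing in $j$, so every initial column segment has nonnegative sum. The two symmetries give the same for all other end segments. Step 2 supplies a strict point and all the witnesses. ∎

**Theorem 3** ([2] for $p=q$; [1, Theorem 3] for $p\ne q$). *For $p,q\ge3$, the facets of $\mathrm{ASM}_{p,q}$ are given by nonnegativity of the sums over the following end segments:*

- *the four corner cells;*
- *the end segments of rows $2,\dots,p-1$ whose length $\ell$ satisfies $p(q-\ell)>q$;*
- *the end segments of columns $2,\dots,q-1$ whose length $\ell$ satisfies $q(p-\ell)>p$.*

*Their number is*
$$4+2(p-2)\bigl(q-1-\lfloor q/p\rfloor\bigr)+2(q-2)\bigl(p-1-\lfloor p/q\rfloor\bigr).$$

For $p=q$ this is Striker's count $4((p-2)^2+1)$. For $p<q$ it is the count in [1]. The summation limits printed in that statement contain misprints, such as empty sums. The list above is the one to which its count and proof refer.

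*Proof. Sufficiency.* By transposition, assume $p\le q$. Let $x\in\mathcal A$ satisfy the listed inequalities. Since $pq>p+q$, all end segments of length one are listed. So the first and last rows and columns are nonnegative, and their end segments have nonnegative sums.

An end segment of any other column is unlisted only if $p=q$ and its length is $p-1$. Its sum is then $p$ minus an entry of the first or last row. That entry is at most $q=p$, since its row is nonnegative with sum $q$. Hence all end segments of columns have nonnegative sums.

Each entry equals $p$ minus the sums above and below it, so each entry is at most $p$. An end segment of a row with $p(q-\ell)\le q$ therefore has sum at least $q-p(q-\ell)\ge0$. Thus $x\in\mathrm{ASM}_{p,q}$.

*Minimality.* Now allow any $p,q\ge3$. The matrix $J$ is a strict point. By reflections and transposition, it suffices to treat a listed segment consisting of the first $b$ cells of row $a$, where $2\le a\le p-1$ or $a=b=1$. In both cases $q/(q-b)<p$. Define
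$$
x_{aj}=\begin{cases}0,&j\le b,\\ q/(q-b),&j>b,\end{cases}
\qquad\qquad
x_{ij}=\frac{p-x_{aj}}{p-1}\quad(i\ne a).
$$
This matrix lies in $\mathcal A$, vanishes on the chosen segment, and is positive elsewhere. So the only end segments with sum zero are the initial segments of row $a$ of lengths $1,\dots,b$.

Decrease $c_{ab}$ slightly. This makes $x_{ab}$ negative, leaves $x_{a1},\dots,x_{a,b-1}$ equal to zero, and keeps all positive sums positive. The result is a witness for the chosen segment.

Finally, the listed row lengths are $1,\dots,q-1-\lfloor q/p\rfloor$, and similarly for columns. This gives the count. ∎
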